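\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\vv{{\mathbb V}}
\def\Y{{\textup{\textsf{Y}}}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\fn{{\mathfrak n}}
\def\B{\operatorname{B}}
\def\E{\operatorname{E}}
\def\X{\operatorname{X}}
\def\V{{\operatorname{V}}}
\def\Qu{{\operatorname{Q}}}
\def\Col{\operatorname{Col}}
\def\Cl{\operatorname{Cl}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\het{\operatorname{ht}}
\let\la=\langle
\let\ra=\rangle
\let\epsilon=\varepsilon
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
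\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Polyhedral $K$-groups of arbitrary lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Quillen's version of the polyhedral $K$-groups of Bruns and
Gubeladze for every commutative ring $R$ and every lattice polytope $P$: the
$i$th group is a sum of $c(P)$ copies of $K_i(R)$, for an explicit number
$c(P)\le\dim P$. We then determine the balanced polytopes for which Volodin's
version agrees with Quillen's. They are those in which no column vector has
positive height over two base facets. For all other balanced polytopes, among
them the pyramid over the unit square, the theories differ at $K_3$ over every
nonzero ring. The Volodin space is nevertheless always acyclic.
\end{abstract}

\maketitle

\section{Introduction}\label{INTR}

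In \cite{BrG1,BrG2} Bruns and Gubeladze attached to a commutative ring $R$ and
a lattice polytope $P$ a perfect group $\EE(R,P)$ of automorphisms of a stable
polytopal algebra. For a unit simplex it is the elementary group $\E(R)$. When
$P$ is \emph{balanced} they derived from it three series of groups, indexed by
$i\ge2$. The groups $K_i^\Qu(R,P)$ come from the $+$ construction, and
$K_i^\V(R,P)$ and $K_i^\V(R,P)^\Y$ from two variants of Volodin's construction.
Their main theorem \cite[Theorem 8.12]{BrG2} says that the three series agree
if $P$ is \emph{$\Col$-divisible}. They also computed the groups of balanced
polygons. In three of the six cases this required $R$ to have many units, a
hypothesis inherited from \cite{NSu}.

Several problems were left open. Is the Volodin space $\X(R,P)$ acyclic for all
balanced $P$ \cite[Question 7.6]{BrG2}? Does the agreement of the theories
depend on $R$, and does it hold for the pyramid over the unit square
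\cite[Question 8.13]{BrG2}? The survey \cite[Section 8]{BrG3} conjectures that
the groups of a $\Col$-divisible polytope are finite sums of copies of $K_i(R)$,
and it expects the theories to diverge for some other polytopes. The later work
known to us concerns particular $3$-polytopes. Popelensky and Prikhodko
\cite{PP} studied the Steinberg group of the pyramid and calculated $K$-groups
for it, and Popelensky \cite{Po} treated a series of $\Col$-divisible
$3$-polytopes. We claim no novelty for the values of $K_i^\Qu$ on these examples.

Two definitions are needed for our answers; the notation is recalled in Section
\ref{COX}. Call base facets $F,G$ of $P$ equivalent if $F=G$, or if $F=P_v$ and
$G=P_{-v}$ for some column vector $v$. Let $c(P)$ be the number of equivalence
classes. Call $P$ \emph{unbranched} if
$$
\sum_{F\text{ a base facet},\ F\ne P_v}\la F,v\ra\le1
\qquad\text{for all }v\in\Col(P).
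$$
Unbranched polytopes are balanced. Every $\Col$-divisible polytope is unbranched
\cite[Lemma 8.4(b)]{BrG2}, but not conversely (Example \ref{notdiv}).

We prove the following.

(a) For every ring $R$ and every polytope $P$, balanced or not, one has
$K_i^\Qu(R,P)\approx K_i(R)^{c(P)}$ for $i\ge2$, and $c(P)\le\dim P$ (Theorem
\ref{quillen}). This proves the conjecture of \cite{BrG3} without its
hypothesis on $P$. Moreover, Volodin's construction gives the same groups for
every $P$ once the supply of triangular subgroups is suitably enlarged.

(b) The space $\X(R,P)$ is acyclic for every balanced $P$ (Theorem \ref{acycl}).

(c) If $P$ is unbranched, then the three theories coincide (Theorem
\ref{coinc}).

(d) If $P$ is balanced but not unbranched, then the comparison maps from both
Volodin groups $K_3$ to $K_3^\Qu(R,P)$ have kernels that map onto
$\bigoplus_\NN R$ (Theorem \ref{diverge}).

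Thus the hypothesis in (c) is necessary and sufficient, whatever the nonzero
ring $R$ is.

We work in the homogeneous coordinate ring of Cox \cite{Co}, where column
vectors are the roots of Demazure \cite{D}. The acyclicity proof follows the
plan of Suslin \cite{Su} and \cite[Section 7]{BrG2}, namely a conjugation
argument followed by a Mayer--Vietoris induction. Our conjugation argument
handles one row at a time, and this removes the restriction to \Y-graphs.
Similar arguments are familiar from acyclic groups \cite{HM}. The disappearance
of the unipotent radical in (a) is akin to Betley's vanishing theorem \cite{Be},
which we do not use. For coset complexes in general see \cite{AH}. The
configuration behind (d) was already noticed in \cite[Remark 8.8(a)]{BrG2} as an
obstacle to the method of that paper. We prove (c) by a different method, which
deletes column vectors one at a time.

Sections \ref{COX} and \ref{CLOSED} set up the language. Sections
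\ref{ACYCL}--\ref{DIV} contain the proofs of (b), (a), (c) and (d), in this
order, and Section \ref{EX} draws the conclusions.

All rings are commutative and nonzero. All polytopes are lattice polytopes that
have a column vector.

\section{Column vectors in Cox coordinates}\label{COX}

\subsection{Column vectors and doubling}
We recall what is needed from \cite[Sections 2, 3]{BrG2}. Let $P\subset\RR^n$
be a polytope whose lattice points affinely generate $\ZZ^n$. For a facet $F$
let $\la F,-\ra$ be the primitive inner normal, and $\het_F$ the lattice height
over $F$. A vector $v\in\ZZ^n$ is a \emph{column vector} with \emph{base facet}
$P_v=F$ if $\la F,v\ra=-1$ and $\la G,v\ra\ge0$ for all other facets $G$. The
\emph{product} $uv=u+v$ of column vectors exists if $u+v\ne0$ and
$\la P_v,u\ra>0$. The polytope is \emph{balanced} if $\la P_u,v\ra\le1$ for all
$u,v\in\Col(P)$. For $\lambda\in R$, the elementary automorphism $e_v^\lambda$
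of the polytopal algebra $R[P]$ sends a lattice point $x$ to
$(1+\lambda v)^{\het_{P_v}(x)}x$.

Doubling $P$ along a facet $F$ gives a polytope with lattice
$\ZZ^n\oplus\ZZ\delta$ that has $P$ as a facet. Its other facets correspond to
those of $P$; they keep their names, and their heights on $\ZZ^n$. One has
$\la F,\delta\ra=-1$, $\la P,\delta\ra=1$, and $\la G,\delta\ra=0$ for the
remaining facets $G$. Fix a \emph{doubling spectrum}
$P=P_0\subset P_1\subset\cdots$. Here every step doubles along a base facet, and
every base facet of every $P_j$ is used at some later step. The group
$\EE=\EE(R,P)$ is generated by the automorphisms $e_v^\lambda$ of
$\bigcup_jR[P_j]$, for $v\in\bigcup_j\Col(P_j)$.

\subsection{Variables and roots}
Regard the facets of all the $P_j$ as variables, and let $S$ be the polynomial
ring over $R$ in these variables. A lattice vector $v$ is identified with the
Laurent monomial $\prod_FF^{\la F,v\ra}$. Let $\Cl$ be the group of all Laurent
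monomials modulo the lattice vectors. It grades $S$. By the formulas above,
doubling along $F$ leaves $\Cl$ unchanged and adds one variable of the same
degree as $F$.

Since $P$ is bounded, there is a relation $\sum_F w_F\la F,-\ra=0$ with all
$w_F>0$. Hence there is a homomorphism $\Cl\to\RR$, called the \emph{weight},
that is positive on all variables. In particular, $1$ is the only monomial of
degree $0$.

The column vectors of the spectrum are the quotients $m/z$, where $z$ is a
variable and $m\ne z$ is a monomial with $\deg m=\deg z$. We write them as pairs
$(z,m)$ and call them \emph{roots}, with \emph{base} $z$ and \emph{monomial}
$m$. Products take the form
\begin{equation}\label{prod}
(z,my)(y,m')=(z,mm').
\end{equation}
A root is \emph{invertible} if $m$ is a variable. Otherwise all factors of $m$
have smaller weight than $z$. A product with a non-invertible factor is
non-invertible.

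A \emph{class} is the set of all variables of a given degree. A variable is
\emph{movable} if it is the base of a root, and \emph{frozen} otherwise. Factors
of a monomial are counted with multiplicity.

\begin{lemma}\label{classes}
\textup{(a)} The movable variables form $c(P)$ infinite classes. There are only
finitely many frozen variables.

\textup{(b)} $1\le c(P)\le\dim P$.

\textup{(c)} If $P$ is balanced, no monomial of a root has two factors from the
same movable class. The polytope $P$ is unbranched if and only if no monomial of
a root has two movable factors.
\end{lemma}

\begin{proof}
Two facets $F\ne G$ of $P$ have the same degree exactly if $G/F$ is a lattice
vector $v$, that is, if $F=P_v$ and $G=P_{-v}$. In a class with more than one
element all variables are movable. Now choose a facet of $P$ in every class, and
replace each variable by the chosen one. This turns a non-invertible root into a
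non-invertible root of $P$, which proves (c). It also shows, by induction on
$j$, that a facet of $P$ which is not a base facet of $P$ remains frozen and
alone in its class in $P_j$. The other classes are enlarged infinitely often.
This proves (a).

For (b) choose a root $v_i=(z_i,m_i)$ of $P$ for each movable class, numbered by
decreasing weight. The matrix $(\la z_j,v_i\ra)$ is triangular with diagonal
entries $-1$. So the $v_i$ are linearly independent.
\end{proof}

\subsection{The stable elementary group}
Sending a lattice point $x$ to $\prod_FF^{\het_F(x)}$ embeds $\bigcup_jR[P_j]$
into $S$. For $v=(z,m)$, the automorphism $e_v^\lambda$ is the restriction of
the substitution $z\mapsto z+\lambda m$ that fixes all other variables.

\begin{lemma}
The group generated by these substitutions restricts isomorphically onto $\EE$.
\end{lemma}

\begin{proof}
Suppose $g$ restricts to the identity, and let $z$ be movable. Choose $z'\ne z$
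in the class of $z$ with $g(z')=z'$. Choose a lattice point $x$ of some $P_j$
that is divisible by $z$. Then $y=xz'/z$ is also a lattice point if $j$ is
large. Applying $g$ to $zy=z'x$ gives $g(z)y=zy$. Hence $g(z)=z$.
\end{proof}

From now on $\EE$ acts on $S$. Let $L\approx\E(R)^{c(P)}$ be the subgroup
generated by the $e_v^\lambda$ with $v$ invertible. Taking linear parts of the
images of the variables defines a retraction
$$
\EE\to L,\qquad g\mapsto\bar g.
$$

\section{Closed systems and Volodin spaces}\label{CLOSED}

\subsection{Closed systems}
A finite set $V$ of roots is a \emph{closed system} if $(z,my),(y,m')\in V$
implies $(z,mm')\in V$. Equivalently, $V$ is closed under products and contains
no pair $\{v,-v\}$. For $u,v\in V$ the product $uv$ therefore exists if and only
if the base of $v$ divides the monomial of $u$. An element of $V$ is
\emph{irreducible} if it is not a product of two elements of $V$.

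The \emph{row} $V_z$ consists of the roots in $V$ with base $z$. Its
\emph{components} are the classes of the equivalence relation generated by
$u\sim uv$, $v\in V$. A \emph{source} of $V$ is a base of a root in $V$ that
divides no monomial of a root in $V$. Let $\Gamma(V)$ be the set of $R$-algebra
endomorphisms $g$ of $S$ such that
$$
g(z)-z\in\sum_{(z,m)\in V}Rm\qquad\text{for all variables }z.
$$
Clearly $\Gamma(V)\cap\Gamma(W)=\Gamma(V\cap W)$.

\begin{lemma}\label{closed}
Let $V\ne\emptyset$ be a closed system.

\textup{(a)} $V$ has a source, and it is generated under products by its
irreducible elements $v_1,\dots,v_k$.

\textup{(b)} $\Gamma(V)$ is the subgroup of $\EE$ generated by the
$e_v^\lambda$, $v\in V$. If $z$ is a source and $C$ a component of $V_z$, then
$\Gamma(V)=A\rtimes\Gamma(V\setminus C)$. Here $A$ is the $R$-span of the
monomials of $C$, and $a\in A$ acts by $z\mapsto z+a$.

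\textup{(c)} For $v_i=(z,m)$ let $\lambda_i(g)$ be the coefficient of $m$ in
$g(z)$. Then $(\lambda_1,\dots,\lambda_k):\Gamma(V)\to R^k$ is a surjective
homomorphism, and $\Ker\lambda_i=\Gamma(V\setminus\{v_i\})$.

\textup{(d)} A finite set of roots lies in a closed system if its invertible
roots, viewed as arrows between variables, form no directed cycle.
\end{lemma}

\begin{proof}
(a) The invertible roots in $V$ form a strict partial order. Order the variables
occurring in $V$ by decreasing weight, breaking ties by a linear extension of
this partial order. Then the base of each root in $V$ precedes the factors of
its monomial, and the first base is a source. Assigning rapidly decreasing
positive numbers to the variables gives a linear form that is negative on $V$.
So factorization in $V$ terminates.

(b), (c) Let $u\in V$ have monomial $m$, and let $g\in\Gamma(V)$. By
\eqref{prod}, $g(m)-m$ is a linear combination of monomials of iterated products
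$(uv)v'\cdots$ in $V$. Hence $\Gamma(V)$ is closed under composition, it
preserves $A$, and the $\lambda_i$ are additive. The set $V\setminus C$ is
closed. Since $z$ occurs in no monomial, every $g\in\Gamma(V)$ is uniquely a
composite of an element of $A$ and one of $\Gamma(V\setminus C)$. Induction on
$\#V$ finishes the proof.

(d) Take the transitive closure of the invertible roots, and add all
non-invertible roots in the variables that occur. There are finitely many of
these because weights are positive.
\end{proof}

\subsection{Families}
A \emph{family} $\cF$ is a nonempty set of closed systems that contains all
closed subsets of its members. Put
$$
\X(\cF)=\bigcup_{V\in\cF}\B\Gamma(V)\subset\B\EE .
$$
For a group $G$ let $\mathrm EG$ be the contractible simplicial set of all
tuples $(g_0,\dots,g_d)$ in $G$. The preimage $\vv(\cF)\subset\mathrm E\EE$ of
$\X(\cF)$ consists of the tuples lying in one coset $g\Gamma(V)$, $V\in\cF$. It
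is the homotopy fiber of $\X(\cF)\to\B\EE$. (In \cite{BrG2} right cosets are
used; inversion identifies the two versions.) We call two simplicial maps into
$\vv(\cF)$ \emph{contiguous} if the two images of each simplex lie in a common
coset $g\Gamma(V)$, $V\in\cF$. Contiguous maps are homotopic by the prism
construction.

Let $\cA$ be the family of all closed systems, and $\cI$ the family of those
consisting of invertible roots.

Suppose $P$ is balanced. Passing from a rigid system to its hull under products
does not change its triangular group \cite[Theorem 3.5(e)]{BrG2}. So only closed
rigid systems matter, and for them \cite[Definition 4.2]{BrG2} reads as follows.
A closed system $V$ is \emph{rigid} if there are a finite poset $\Omega$ and a
bijection $v\mapsto(s(v),t(v))$ from $V$ onto the set of pairs $\omega<\omega'$
in $\Omega$ with the following property: $uv$ exists if and only if $t(u)=s(v)$,
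and then it corresponds to $(s(u),t(v))$. It is \emph{\Y-rigid} if $\Omega$ can
be chosen to be a forest, that is, so that each element covers at most one
other.

The rigid closed systems form a family $\cR$. Let $\cY$ be the family of closed
subsets of \Y-rigid systems. Partial orders extend to linear ones, so
$\cI\subset\cY\subset\cR\subset\cA$. The spaces and groups of \cite{BrG2} are
$\X(R,P)=\X(\cR)$, $\X(R,P)^\Y=\X(\cY)$, and
$$
K_i^\V(R,P)=\pi_{i-1}\vv(\cR),\qquad K_i^\V(R,P)^\Y=\pi_{i-1}\vv(\cY).
$$
For every $P$ we put $K_i^\Qu(R,P)=\pi_i(\B\EE^+)$.

The next observation is contained in \cite[Lemma 4.8]{BrG2}.

\begin{lemma}\label{onebase}
If $V\in\cR$, then the monomial of a root $u\in V$ is divisible by at most one
base of a root in $V$.
\end{lemma}

\begin{proof}
Suppose $v_1,v_2\in V$ have different bases, both dividing the monomial of $u$.
Then $uv_1$, $uv_2$ and $(uv_1)v_2$ exist. Hence $s(v_1)=t(u)=s(v_2)=t(v_1)$,
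which is absurd.
\end{proof}

\subsection{Two general lemmas}

\begin{lemma}\label{conn}
Let $\cF'\subset\cF$ be families. If every $V\in\cF\setminus\cF'$ has more than
$n$ irreducible elements, then the pair $(\X(\cF),\X(\cF'))$ is $n$-connected.
\end{lemma}

\begin{proof}
Attach the spaces $\B\Gamma(V)$ in the order of increasing $\#V$. If
$v_1,\dots,v_k$ are the irreducible elements of $V$, then $\B\Gamma(V)$ is
attached along $\partial=\bigcup_i\B\Gamma(V\setminus\{v_i\})$. The homotopy
fiber of $\partial\to\B\Gamma(V)$ is covered by the contractible simplicial sets
spanned by the cosets of the groups $\Ker\lambda_i$. Their nonempty
intersections are contractible. By Lemma \ref{closed}(c) the nerve of this cover
is the join of $k$ copies of the set $R$, which is $(k-2)$-connected. So
$(\B\Gamma(V),\partial)$ is $(k-1)$-connected.
\end{proof}

\begin{corollary}\label{2conn}
If $P$ is balanced, then $(\X(\cA),\X(\cY))$ and $(\X(\cR),\X(\cY))$ are
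$2$-connected. In particular, the three spaces have the same fundamental group,
and $K_3^\V(R,P)^\Y\to K_3^\V(R,P)$ is surjective.
\end{corollary}

\begin{proof}
By Lemma \ref{classes}(c), a closed system with two irreducible elements is
either $\{u,v\}$ with no product, or $\{u,v,uv\}$ with only one product. These
systems are \Y-rigid, as are single roots.
\end{proof}

For a subcomplex $K\subset\X(\cA)$ let $\tilde K$ be its preimage in the
universal cover of $\X(\cA)$. The following induction is that of \cite{Su} and
\cite[Theorem 7.5]{BrG2}.

\begin{lemma}\label{MV}
Let $\cF$ be a family. Let $h_*(K)$ denote either the reduced homology of $K$,
or $H_*(\tilde K,\tilde K\cap\tilde\X(\cF'))$ for a fixed family $\cF'$. Suppose
that for all $V_1,\dots,V_m\in\cF$ and all $k$ there are $V_j^*\supset V_j$ in
$\cF$ such that
$$
h_i\bigl(\B\Gamma(\textstyle\bigcap_jV_j)\bigr)\to
h_i\bigl(\B\Gamma(\bigcap_jV_j^*)\bigr)
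$$
is zero for $i\le k$. Then $h_*(\X(\cF))=0$.
\end{lemma}

\begin{proof}
Write $V_I=\bigcap_{j\in I}V_j$. Let $I_1,\dots,I_s$ be nonempty subsets of
$[1,m]$. We show by induction on $s$ that the $V_j$ can be enlarged in $\cF$ so
that the induced map on $h_i(\bigcup_t\B\Gamma(V_{I_t}))$ is zero for $i\le k$.
The case $s=1$ is the hypothesis. For $s>1$ write the union as $K_1\cup K_2$
with $K_2=\B\Gamma(V_{I_s})$. Then
$K_1\cap K_2=\bigcup_{t<s}\B\Gamma(V_{I_t\cup I_s})$. A first enlargement kills
the homology of $K_1\cap K_2$. By the Mayer--Vietoris sequence, every class in
$h_i(K_1\cup K_2)$ then comes from the enlarged $K_1$ and $K_2$. Two further
enlargements kill it. Finally, every class in $h_*(\X(\cF))$ comes from a finite
union of spaces $\B\Gamma(V_j)$.
\end{proof}

\section{Acyclicity of Volodin spaces}\label{ACYCL}

If $C$ is a set of roots with base $z$, and $z'$ is a new variable in the class
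of $z$, we write $C'$ for the set of roots $c'=(z',m)$ with $c=(z,m)\in C$. We
also write $\delta=(z,z')$, so that $c=\delta c'$.

\begin{definition}
A family $\cF$ is \emph{stable} if, for every $V\in\cF$ and every component $C$
of a row $V_z$, the set $V\cup\{\delta\}\cup C'$ lies in a member of $\cF$ for
all but finitely many $z'$ in the class of $z$.
\end{definition}

\begin{lemma}\label{stable}
The family $\cA$ is stable. If $P$ is balanced, so are $\cR$ and $\cY$.
\end{lemma}

\begin{proof}
Let $z'$ not occur in $V$. A directed cycle of invertible roots in
$V\cup\{\delta\}\cup C'$ would give one in $V$ on replacing $z'$ by $z$. So
Lemma \ref{closed}(d) settles the case of $\cA$.

Let $V$ be rigid with poset $\Omega$. All $c\in C$ have the same value
$\omega=s(c)$, and $t(C)$ is an upper set. Adjoin to $\Omega$ an element
$\omega'$ that lies above exactly the elements $\le\omega$ and below exactly the
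elements of $t(C)$. Assign roots to the new pairs as follows:
$$
(\omega,\omega')\mapsto\delta,\qquad(\omega',t(c))\mapsto c',\qquad
(s(u),\omega')\mapsto u\delta\quad(u\in V,\ t(u)=\omega).
$$
Together with the old assignment this is injective and additive. It remains to
check that the base of $q$ divides the monomial of $p$ only if $t(p)=s(q)$. Let
$V^*$ denote the enlarged set of roots.

The variable $z'$ divides only the monomials of $\delta$ and the $u\delta$, and
it is the base only of the $c'$. No other base of a root in $V^*$ divides these
monomials, by Lemmas \ref{classes}(c) and \ref{onebase}. This settles all cases
in which $t(p)=\omega'$ or $s(q)=\omega'$. In the remaining cases, replace
$p=c'$ by $c$, $q=u\delta$ by $u$, and $q=\delta$ by an element of $C$. This
changes neither the monomial of $p$, nor the base of $q$, nor $t(p)$ and $s(q)$,
and it reduces the claim to $V$. Thus $V^*$ is closed and rigid.

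If $\Omega$ is a forest, then $t(C)$ consists of the elements $\ge\omega_1$ for
a single $\omega_1$ covering $\omega$. The construction subdivides an edge, so
the new poset is a forest. For an arbitrary member of $\cY$, apply this to a
\Y-rigid system containing it and to the component containing $C$.
\end{proof}

\begin{lemma}\label{alt}
Let $H$ be a group and $A$ an $H$-module. For $I\subset[1,r]$ let
$\phi_I:A\rtimes H\to A^r\rtimes H$ be the identity on $H$ and send $a\in A$ to
the vector with entry $a$ at the places in $I$ and $0$ elsewhere. Then
$\sum_I(-1)^{\#I}(\phi_I)_*=0$ on $H_i(A\rtimes H,\ZZ)$ for $i<r$.
\end{lemma}

\begin{proof}
We have $\phi_I=p_I\circ\phi_{[1,r]}$, where the endomorphism $p_I$ of
$A^r\rtimes H$ kills the coordinates outside $I$. The normalized chain complex
of $\B A$ splits $H$-equivariantly as $\ZZ\oplus N$, with $N$ in degrees $\ge1$.
By the Eilenberg--Zilber theorem, $H_*(A^r\rtimes H,\ZZ)$ is the hyperhomology
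of $H$ with coefficients in $(\ZZ\oplus N)^{\otimes r}$. On this complex
$\sum_I(-1)^{r-\#I}p_I$ is the projection onto $N^{\otimes r}$, which vanishes
in degrees $<r$.
\end{proof}

\begin{theorem}\label{acycl}
If $\cF$ is stable, then $\X(\cF)$ is acyclic. In particular, $\X(\cA)$ is
acyclic for every $P$, and $\X(R,P)$ is acyclic for every balanced $P$.
\end{theorem}

\begin{proof}
By Lemma \ref{MV} it suffices to prove the following claim. Let
$V_1,\dots,V_m\in\cF$, let $W\subset\bigcap V_j$ be closed, and let $r\ge1$.
Then there are $V_j^*\supset V_j$ in $\cF$ such that
$\Gamma(W)\to\Gamma(\bigcap V_j^*)$ is zero on reduced homology in degrees $<r$.

We use induction on $\#W$, the empty system being trivial. Choose a source
$z=z_1$ of $W$ and a component $C$ of $W_z$. Then $\Gamma(W)=A\rtimes H$ with
$H=\Gamma(W\setminus C)$. The set $C$ lies in a single component of the row of
$z$ in each $V_j$. By stability we can enlarge all the $V_j$ so that they
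contain $(z_1,z_2)$ and the copy of $C$ with base $z_2$, for one new variable
$z_2$. This copy again lies in a single component, because it inherits the
relations $u\sim uv$, $v\in W$. Repeating the step, we may assume that all $V_j$
contain
$$
W_r=W\cup\{(z_i,z_l):1\le i<l\le r\}\cup\{(z_i,m):2\le i\le r,\ (z,m)\in C\}.
$$

The system $W_r$ is closed, and $\Gamma(W_r)$ contains $A^r\rtimes H$, where the
$i$th factor $A$ moves $z_i$. The inclusion of $\Gamma(W)$ is $\phi_{\{1\}}$.
For $i<l$ the element $e^1_{(z_i,z_l)}$ commutes with $H$. Conjugation by it, or
by its inverse, adds the $l$th coordinate of $A^r$ to the $i$th. Hence for
$I\ne\emptyset$ the map $\phi_I$ is conjugate in $\Gamma(W_r)$ to
$\phi_{\{\max I\}}$.

For each $l\ge2$, the terms with $\max I=l$ in Lemma \ref{alt} therefore cancel
in the homology of $\Gamma(W_r)$. What remains is
$(\phi_{\{1\}})_*=(\phi_\emptyset)_*$ in degrees $<r$. Since $\phi_\emptyset$
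factors through $\Gamma(W\setminus C)$, the induction hypothesis completes the
proof.
\end{proof}

\section{Quillen's theory}\label{QUIL}

We use Suslin's theorem \cite{Su} in the following form. Let
$\X(R)\subset\B\E(R)$ be the union of the classifying spaces of the
unitriangular groups of all finite partial orders on the index set. Then
$\X(R)\to\B\E(R)\to\B\E(R)^+$ is a homotopy fibration. As
$\X(\cI)=\X(R)^{c(P)}$, the space $\X(\cI)$ is the homotopy fiber of
$\B L\to\B L^+$. Let $\vv_L$ be the preimage of $\X(\cI)$ in $\mathrm EL$.

\begin{lemma}\label{retr}
The inclusion $\vv_L\subset\vv(\cA)$ and the retraction $\vv(\cA)\to\vv_L$,
$g\mapsto\bar g$, are homotopy equivalences.
\end{lemma}

\begin{proof}
The retraction is defined because it maps $\Gamma(V)$ into the group of the
invertible roots of $V$. Let $K\subset\vv(\cA)$ be a finite subcomplex. For each
of its nondegenerate simplices choose a coset $g\Gamma(V)$ containing it. Take a
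finite set of variables containing those of all these systems $V$, and let $N$
be the set of all non-invertible roots in these variables. For a vertex $g$ of
$K$ the automorphism $g^{-1}\bar g$ has trivial linear part. So it lies in
$\Gamma(N)$ if the set of variables is large enough. Each $V\cup N$ is closed.
Therefore the inclusion of $K$ is contiguous to $g\mapsto\bar g$. Since $K$ was
arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{quillen}
For every ring $R$ and every polytope $P$, the retraction $\EE\to L$ induces a
homotopy equivalence $\B\EE(R,P)^+\to(\B\E(R)^+)^{c(P)}$, and $\X(\cA)$ is the
homotopy fiber of $\B\EE\to\B\EE^+$. Consequently
$$
K_i^\Qu(R,P)\approx\pi_{i-1}\vv(\cA)\approx K_i(R)^{c(P)},\qquad i\ge2,
$$
naturally in $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{retr} the square
$$
\begin{CD}
\X(\cA)@>>>\B\EE\\
@VVV@VVV\\
\X(\cI)@>>>\B L
\end{CD}
$$
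is homotopy cartesian. Hence $\X(\cA)$ is the homotopy fiber of the composite
$\B\EE\to\B L\to\B L^+$. This fiber is acyclic by Theorem \ref{acycl}, and
$\B L^+$ is simply connected. So the composite is the $+$ construction of
$\B\EE$ with respect to the whole group $\EE$. It also follows that
$\vv(\cA)\simeq\Omega\B\EE^+$.
\end{proof}

For balanced $P$ the inclusions $\cY\subset\cR\subset\cA$ now define
\emph{comparison maps}
$$
\theta_i:K_i^\V(R,P)\to K_i^\Qu(R,P),\qquad
\theta_i^\Y:K_i^\V(R,P)^\Y\to K_i^\Qu(R,P).
$$
They are induced by lifting the acyclic Volodin spaces to the homotopy fiber of
the $+$ construction. This is how the theories are compared in
\cite[Lemma 6.7]{BrG2}. Since $\vv_L\subset\vv(\cY)$, Lemma \ref{retr} gives

\begin{corollary}\label{split}
For every balanced $P$ the maps $\theta_i$ and $\theta_i^\Y$ are split
surjective.
\end{corollary}

\section{Coincidence of the theories for unbranched polytopes}\label{COINC}

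In this section $P$ is unbranched. We say that a subfamily $\cF'\subset\cF$ is
\emph{dense} if $H_*(\tilde\X(\cF),\tilde\X(\cF'))=0$. Our aim is to find one
family that is dense in each of $\cY$, $\cR$ and $\cA$.

\subsection{Roots as arrows}
Every root has the form $(z,yf)$ or $(z,f)$, where $y$ is movable and $f$ is a
monomial in the frozen variables. We regard it as an arrow $z\to y$,
respectively $z\to\infty$, with \emph{label} $f$, and we put $\deg\infty=0$.
Products are composites of arrows, and labels multiply. The invertible roots are
the arrows with label $1$. A closed system has no directed cycles.

Let $\fn(V)$ be the free $R$-module on a closed system $V$. It is a nilpotent
associative algebra, with non-existing products set equal to $0$. For
$g\in\Gamma(V)$ and $v=(z,m)\in V$ let $\lambda_v$ be the coefficient of $m$ in
$g(z)$. Then $g\mapsto1+\sum_v\lambda_vv$ is an anti-isomorphism from
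$\Gamma(V)$ onto $1+\fn(V)$, compatible with inclusions of systems.

Let $a:z\to w$ be an arrow in $V$. Put
$$
D=\{a\}\cup\{u\in V:uv=a\text{ for some }v\in V\},\qquad C=D\cup DV.
$$
For a new variable $z'$ in the class of $z$ let
$$
V[a]=V\cup\{\delta\}\cup C'\cup\{p\delta:p\in V\text{ ends in }z\}.
$$
This is the smallest closed system containing $V\cup\{\delta\}\cup C'$.
Replacing $z'$ by $z$ defines a multiplicative map $V[a]\to V\cup\{1\}$, the
\emph{collapse}, under which only $\delta$ goes to $1$. If $a\notin V$, put
$V[a]=V$. For fixed $z'$ the operation $V\mapsto V[a]$ preserves inclusions. A
family $\cF$ is \emph{$a$-stable} if, for each $V\in\cF$, one has $V[a]\in\cF$
for all but finitely many $z'$. Since $C$ lies in one component of $V_z$, the
families $\cA$, $\cR$, $\cY$ are $a$-stable by Lemma \ref{stable}.

If $w\ne\infty$, reversing all arrows gives a \emph{mirror image} of this
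construction, which introduces a new variable $w'$ and an arrow $w'\to w$. The
three families are stable under it as well. For $\cA$ and $\cR$ the proof of
Lemma \ref{stable} is unchanged by the reversal. For a forest, the reversed
construction inserts the new element between some $\omega$ and the unique
element covered by $\omega$, so it again produces a forest.

\subsection{Deleting one arrow}

\begin{lemma}\label{delete}
If $\cF$ is $a$-stable, then $\cF'=\{V\in\cF:a\notin V\}$ is dense in $\cF$. The
same holds for the mirror image of $a$-stability.
\end{lemma}

\begin{proof}
For a closed system $W$ let $\cV(W)$ be the simplicial set of tuples in
$1+\fn(W)$ that lie in one coset $(1+\fn(U))x$, with $U\subset W$ closed and
$a\notin U$. For $W\in\cF$ the preimage of the pair
$(\B\Gamma(W),\B\Gamma(W)\cap\X(\cF'))$ in the universal cover is a disjoint
union of copies of $(\mathrm E\Gamma(W),\cV(W))$. We apply Lemma \ref{MV} with
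$V_j^*=V_j[a]$, formed with a common $z'$. It thus suffices to show that the
inclusion $\cV(W)\to\cV(W[a])$ is null-homotopic whenever $a\in W$.

Let $D$ and $C$ be formed in $W$. For $x\in1+\fn(W)$ let $\rho(x)$ be the part
of $x$ supported on $D$, and let $\rho(x)'$ be its copy with base $z'$. Put
$$
x_1=x-\rho(x)',\qquad x_2=(1+\delta)x_1=x-\rho(x)-\rho(x)'+\delta .
$$
Consider a simplex of $\cV(W)$, lying in a coset of $1+\fn(U)$. Let $N$ be the
set of those $v\in W$ for which there is no factorization $a=pvq$ with
$p,q\in W\cup\{1\}$. A product with a factor in $N$ lies in $N$, and
$a\notin N$. So we may assume $U\supset N$. Note that $W_z\setminus D\subset N$.

\emph{Step 1.} We have $x_1=(1-\rho(x)'x^{-1})x$, and $\rho(x)'x^{-1}$ is
supported on $C'$. The system $U\cup C'$ is closed and does not contain $a$.
Hence $x\mapsto x_1$ is a simplicial map $\cV(W)\to\cV(W[a])$, contiguous to the
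inclusion.

\emph{Step 2.} Let $U^\sharp\subset W[a]$ be the preimage of $U\cup\{1\}$ under
the collapse. It is closed, contains $\delta$, and does not contain $a$. Let $x$
and $y=tx$ be vertices of our simplex, with $t\in1+\fn(U)$. No arrow of
$W\cup C'$ ends in $z'$, and therefore
$$
y_1x_1^{-1}=(y-\rho(y)')\,x^{-1}\,(1+\rho(x)'x^{-1})
=t-\bigl(\rho(y)-\rho(x)\bigr)'x^{-1}.
$$
Let $t_z$ be the part of $t-1$ supported on the row $U_z$. The part of
$y-x=(t-1)x$ supported on $W_z$ is $t_zx$. So $\rho(y)-\rho(x)=t_zx-\nu$ with
$\nu$ supported on $W_z\setminus D\subset N$. It follows that
$$
(\rho(y)-\rho(x))x^{-1}=t_z-\nu x^{-1}\in\fn(U).
$$
This element is also supported on $C$. Hence $y_1x_1^{-1}\in1+\fn(U^\sharp)$.
Since $\delta\in U^\sharp$, the map $x\mapsto x_2$ is simplicial and contiguous
to $x\mapsto x_1$.

\emph{Step 3.} The system $U^\flat=W[a]\setminus(D\cup\{\delta\})$ is closed and
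does not contain $a$. For every $x$ we have $x_2(1-\delta)\in1+\fn(U^\flat)$.
Thus all the $x_2$ lie in the single coset $(1+\fn(U^\flat))(1+\delta)$, which
spans a contractible subcomplex of $\cV(W[a])$.

These steps used only the algebras $\fn(V)$ and the absence of directed cycles.
Reversing arrows replaces $\fn(V)$ by its opposite algebra, and inversion
identifies the two groups $1+\fn$ compatibly with all the subgroups. So the
mirror image follows too.
\end{proof}

\subsection{Zigzags}
A \emph{zigzag} in $V$ is a sequence $z_0,v_1,z_1,\dots,v_n,z_n$ with
$z_1,\dots,z_{n-1}\ne\infty$, in which $v_i\in V$ is either an arrow
$z_{i-1}\to z_i$ (sign $\epsilon_i=1$) or an arrow $z_i\to z_{i-1}$ (sign
$\epsilon_i=-1$). Let $f_i$ be the label of $v_i$. We attach three invariants to
a zigzag.
\begin{itemize}
\item Its \emph{holonomy} is the Laurent monomial $h=\prod f_i^{\epsilon_i}$. It
has degree $\deg z_0-\deg z_n$.
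\item Its \emph{size} is $n$ plus the total number of factors of the $f_i$.
\item Its \emph{shape} consists of $\deg z_0$ and the sequence
$(\epsilon_i,f_i)$.
\end{itemize}
There are finitely many shapes of each size. A zigzag, or its shape, is
\emph{bad} if neither $h$ nor $h^{-1}$ is a monomial. A zigzag with $z_0=z_n$ is
bad unless $h=1$. Let $\cM$ be the family of closed systems without bad zigzags.

\begin{lemma}\label{MinY}
$\cM\subset\cY$.
\end{lemma}

\begin{proof}
Let $V\in\cM$. A union of \Y-rigid systems that share no movable variable is
\Y-rigid. So we may assume that every vertex $y$ of $V$, possibly including
$\infty$, is reached by a zigzag from a fixed movable vertex $z_0$. Let
$\phi(y)$ be its holonomy. Two such zigzags, ending in $y$ and $y'$, combine to
a zigzag from $y$ to $y'$. Hence $\phi$ is well defined, and divisibility orders
its values linearly. An arrow $y\to y'$ of $V$ has the label $\phi(y')/\phi(y)$.

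Order the vertices by $\phi$, breaking ties so that the invertible arrows of $V$
point upwards. If $\infty$ occurs, it comes last, because weights are positive.
For $y<y'$ the arrow $y\to y'$ with label $\phi(y')/\phi(y)$ is a root. These
roots form a \Y-rigid system containing $V$, whose poset is a chain.
\end{proof}

Let $\cF$ be one of $\cY$, $\cR$, $\cA$. List the bad shapes as
$\tau_1,\tau_2,\dots$ in the order of nondecreasing size. Let $\cF_k$ be the
family of those $V\in\cF$ that have no zigzag of any of the shapes
$\tau_1,\dots,\tau_k$. Thus $\cF_0=\cF$ and $\bigcap_k\cF_k=\cM$.

A zigzag in $V[a]$ collapses to a zigzag in $V$ with the same holonomy. The
shape is unchanged if $\delta$ is not used, and otherwise the size drops. Hence
every $\cF_k$ is $a$-stable for all $a$, and likewise for the mirror image.

\begin{proposition}\label{step}
$\cF_k$ is dense in $\cF_{k-1}$.
\end{proposition}

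\begin{proof}
We may assume that $\tau=\tau_k$ occurs in some member of $\cF_{k-1}$. No member
of $\cF_{k-1}$ has a bad zigzag of smaller size; we refer to this as
\emph{minimality}. A single arrow is not bad, so $n\ge2$. By minimality
$f_1\ne1$, since otherwise $v_1$ could be omitted. Also
$\epsilon_1\ne\epsilon_2$, since otherwise $v_1$ and $v_2$ could be composed. We
treat the case in which zigzags of shape $\tau$ begin with
$$
z_0\leftarrow z_1\to z_2 .
$$
The other case is its mirror image, which is available because $z_1\ne\infty$.

Let $\alpha=\deg z_1$, and note that $\deg z_0\ne\alpha$. For a finite set
$\Theta$ of vertices, let $\cG^\Theta$ consist of those $V\in\cF_{k-1}$ in which
every zigzag of shape $\tau$ starts in $\Theta$. Suppose the base of $a$ has
degree $\alpha$. By minimality, a zigzag of shape $\tau$ in $V[a]$ collapses to
one of shape $\tau$, and it does not start at $z'$. So $\cG^\Theta$ is
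$a$-stable for such $a$. The family $\cF_{k-1}$ is the directed union of the
$\cG^\Theta$, and $\cG^\emptyset=\cF_k$. It therefore suffices to show that
$\cG^{\Theta\setminus\{w\}}$ is dense in $\cG^\Theta$ for $w\in\Theta$.

Call an arrow of $V\in\cG^\Theta$ \emph{initial} if it is the first arrow of a
zigzag of shape $\tau$ in $V$ that starts at $w$. An initial arrow is determined
by its base. Let $I(V)\subset V$ consist of the initial arrows and the
invertible arrows of $V$ between their bases. The set $I(V)$ grows with $V$, and
it is empty exactly for $V\in\cG^{\Theta\setminus\{w\}}$. For a nonempty set $J$
of the form $I(V)$ put
$$
\cH_J=\{V\in\cG^\Theta:I(V)\subset J\},\qquad
\cH_J^\circ=\{V\in\cG^\Theta:I(V)\subsetneq J\}.
$$
Every simplex of $\X(\cG^\Theta)$ lies in $\B\Gamma(V)$ for a smallest $V$.
Filter the chain complex of $\tilde\X(\cG^\Theta)$ by the number $\#I(V)$ for
this $V$. The successive quotients are direct sums of the relative chain
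complexes of the pairs $(\tilde\X(\cH_J),\tilde\X(\cH_J^\circ))$. So we must
show that $\cH_J^\circ$ is dense in $\cH_J$.

The invertible arrows in $J$ form no directed cycle. Hence $J$ contains a
non-invertible arrow $a:z\to w$ such that no invertible arrow in $J$ starts at
$z$. We claim that
\begin{equation}\label{same}
I(V[a])=I(V)\qquad\text{for all }V\in\cH_J .
\end{equation}
We may assume $a\in V$. A zigzag of shape $\tau$ in $V[a]$ starting at $w$
collapses to one of the same kind in $V$. If $z_1\ne z'$, its first arrow is
therefore initial in $V$. It remains to exclude $z_1=z'$.

In that case the collapsed zigzag begins with $a$ and an arrow $b\in C$. So $a$
is initial in $V$, and by the definition of $C$ we can write
$$
a=u\bar v,\qquad b=uv,
$$
with $u:z\to y$ in $V$ and $\bar v,v\in V\cup\{1\}$. Replace $a,b$ by
$\bar v,v$, omitting any that equal $1$. This gives a zigzag in $V$ with the
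same holonomy. By minimality its size is not smaller. Hence $u$ is invertible,
nothing was omitted, and the new zigzag has shape $\tau$ and starts at $w$. So
$\bar v:y\to w$ is initial in $V$, and $u\in I(V)\subset J$. This contradicts
the choice of $a$ and proves \eqref{same}.

By \eqref{same} both $\cH_J$ and $\cH_J^\circ$ are $a$-stable. Since $a\in J$,
they have the same members not containing $a$. By Lemma \ref{delete} these
members form a family that is dense in both. Hence $\cH_J^\circ$ is dense in
$\cH_J$.
\end{proof}

\begin{theorem}\label{coinc}
If $P$ is unbranched, then the inclusions
$\X(R,P)^\Y\subset\X(R,P)\subset\X(\cA)$ are homotopy equivalences. Hence, for
every ring $R$ and all $i\ge2$,
$$
K_i^\V(R,P)^\Y\approx K_i^\V(R,P)\approx K_i^\Qu(R,P)\approx K_i(R)^{c(P)} .
$$
\end{theorem}

\begin{proof}
Suppose that $V\notin\cM$ has at most $d$ irreducible elements. Factoring the
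arrows of a bad zigzag, we obtain a bad zigzag made of irreducible arrows. Take
one with the fewest arrows. Its interior vertices are distinct: a part between
two equal interior vertices is either bad itself or can be cut out. So it has at
most $2d+1$ arrows. Only finitely many labels of roots exist, and therefore its
size is bounded in terms of $d$.

Consequently, for $k$ large, every member of $\cF_k\setminus\cM$ has more than
$d$ irreducible elements. By Proposition \ref{step} and Lemma \ref{conn},
$$
H_i\bigl(\tilde\X(\cF),\tilde\X(\cM)\bigr)\approx
H_i\bigl(\tilde\X(\cF_k),\tilde\X(\cM)\bigr)=0,\qquad i\le d .
$$
Thus $\cM$ is dense in each of $\cY$, $\cR$ and $\cA$, and the inclusions
$\tilde\X(\cY)\subset\tilde\X(\cR)\subset\tilde\X(\cA)$ are homology
isomorphisms. By Corollary \ref{2conn} these spaces are the universal covers.
Whitehead's theorem gives the first assertion. Passing to homotopy fibers over
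$\B\EE$ and using Theorem \ref{quillen} gives the second.
\end{proof}

\section{Divergence of the theories}\label{DIV}

In this section $P$ is balanced but not unbranched. We construct a $2$-cocycle
on $\vv(\cR)$ and evaluate it on spheres that bound in $\vv(\cA)$.

\subsection{A cocycle}
Among the roots whose monomial has at least two movable factors, choose one,
$(z,m)$, for which $m$ has the fewest factors. Write $m=xyn$ with $x$ and $y$
movable. By Lemma \ref{classes}(c), the movable factors of $m$ lie in different
classes. None of them lies in the class of $z$.

\begin{lemma}\label{prim}
No proper divisor of $m$ with at least two factors has the degree of a movable
variable.
\end{lemma}

\begin{proof}
Suppose $m=m_1m_2$, where $m_1\ne1$ and $m_2$ has at least two factors, and
suppose $\deg m_2=\deg t$ with $t$ movable. The roots $(t,m_2)$ and $(z,tm_1)$
have monomials with fewer factors than $m$. So $m_2$ has at most one movable
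factor and $m_1$ has none, a contradiction.
\end{proof}

Let $Z$, $X$, $Y$ be the free $R$-modules on the classes of $z$, $x$, $y$. Let
$M\subset S$ be spanned by the monomials obtained from $m$ by replacing movable
factors by variables of the same class. Then $M=X\otimes Y\otimes N$, where $N$
is obtained from $n$ in the same way. We let $\EE$ act on all these modules
through $g\mapsto\bar g$.

For $g\in\EE$ let $A_g:Z\to M$ send a variable to the component in $M$ of its
image under $g$. Then
\begin{equation}\label{crossed}
A_{gh}=A_g\circ\bar h+\bar g\circ A_h .
\end{equation}
To see this, let $m'$ be a monomial with at least two factors, and suppose a
monomial $m''\in M$ occurs in $g(m')$. Then $m''$ is a product of proper
divisors, one from the image of each factor of $m'$. Frozen factors are fixed by
$g$. Lemma \ref{prim} applies to $m''$ as well as to $m$, so each movable factor
contributes a single variable of its own class. Hence $m'\in M$, and the
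component of $g(m')$ in $M$ is $\bar g(m')$. This proves \eqref{crossed}. It
follows that $a_g=A_g\circ\bar g^{-1}\in\Hom(Z,M)$ satisfies
$a_{gh}=a_g+g\cdot a_h$.

Let $p:X\to X\otimes X$ and $q:Y\to Y\otimes Y$ be the linear maps that send
each variable $t$ to $t\otimes t$. Put $p_g=\bar gp\bar g^{-1}$ and
$q_g=\bar gq\bar g^{-1}$. Define a $2$-cochain on $\mathrm E\EE$, with values in
the abelian group $\Hom(Z,X^{\otimes2}\otimes Y^{\otimes2}\otimes N)$, by
$$
\beta(g_0,g_1,g_2)=
\bigl(p_{g_0}\otimes(q_{g_1}-q_{g_0})\otimes1\bigr)\circ(a_{g_2}-a_{g_1}).
$$
By the Leibniz rule for cup products, its coboundary is
$$
\gamma(g_0,\dots,g_3)=
\bigl((p_{g_1}-p_{g_0})\otimes(q_{g_2}-q_{g_1})\otimes1\bigr)
\circ(a_{g_3}-a_{g_2}).
$$

\begin{lemma}\label{cocycle}
The cochain $\gamma$ vanishes on $\vv(\cR)$. Hence $\beta$ is a cocycle on
$\vv(\cR)$.
\end{lemma}

\begin{proof}
We have $\gamma(gg_0,\dots,gg_3)=g\cdot\gamma(g_0,\dots,g_3)$. So we may assume
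that all $g_i$ lie in $\Gamma(V)$ for a rigid system $V$. The image of $a_{g_i}$
lies in the span of those monomials $\tilde x\tilde y\tilde n\in M$ that belong
to roots in $V$. By Lemma \ref{onebase}, one of $\tilde x$, $\tilde y$ is not a
base of a root in $V$, and so it is fixed by $\Gamma(V)$. If it is $\tilde x$,
then $p_g(\tilde x)=\tilde x\otimes\tilde x$ for all $g\in\Gamma(V)$, and
$p_{g_1}-p_{g_0}$ kills $\tilde x$. The case of $\tilde y$ is the same.
\end{proof}

\subsection{Evaluation on cubes}

\begin{theorem}\label{diverge}
If $P$ is balanced but not unbranched, then both $\Ker\theta_3$ and
$\Ker\theta_3^\Y$ map onto $\bigoplus_\NN R$.
\end{theorem}

\begin{proof}
Fix variables $x'\ne x$ and $y'\ne y$ in the classes of $x$ and $y$. Each $a_g$
kills all but finitely many variables of $Z$. Evaluate $\beta$ on homology
classes, apply the result to each variable of $Z$, and take the coefficient of
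$x\otimes x'\otimes y\otimes y'\otimes n$. By Lemma \ref{cocycle} this defines a
homomorphism
$$
\Phi:K_3^\V(R,P)=\pi_2\vv(\cR)\to H_2(\vv(\cR),\ZZ)\to
\bigoplus_{\deg\tilde z=\deg z}R .
$$

Fix $\tilde z$ in the class of $z$, and $\lambda\in R$. Consider the closed
system
$$
V=\{(x,x'),\ (y,y'),\ (\tilde z,xyn),\ (\tilde z,x'yn),\ (\tilde z,xy'n),\
(\tilde z,x'y'n)\}.
$$
Its irreducible elements $v_1,v_2,v_3$ are the first three roots listed. Each
$V\setminus\{v_i\}$ is rigid. For $i=3$ the poset is the diamond
$0<1<3$, $0<2<3$. For $i=1,2$ it is the poset $0<1<2$, $0'<1<2$.

By Lemma \ref{closed}(c) there are elements $g_\epsilon\in\Gamma(V)$,
$\epsilon\in\{0,1\}^3$, with $g_{(0,0,0)}=1$ and
$$
(\lambda_1,\lambda_2,\lambda_3)(g_\epsilon)=
(\epsilon_1,\epsilon_2,\lambda\epsilon_3).
$$
They define a simplicial map from the cube $(\Delta^1)^3$ to
$\mathrm E\Gamma(V)\subset\vv(\cA)$. Each face of the cube maps into a coset of
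some $\Ker\lambda_i=\Gamma(V\setminus\{v_i\})$. The boundary of the cube
therefore represents an element $\sigma\in\pi_2\vv(\cR)$, and
$\theta_3(\sigma)=0$.

The value of $\beta$ on $\sigma$ is the value of $\gamma$ on the fundamental
chain of the cube. It kills all variables of $Z$ other than $\tilde z$. For
$g\in\Gamma(V)$ we have
\begin{align*}
a_g(\tilde z)&=\lambda_3(g)\,xyn+(\text{terms divisible by }x'\text{ or }y'),\\
p_g(x')&=x'\otimes x',\\
p_g(x)&=x\otimes x+\lambda_1(g)(x\otimes x'+x'\otimes x)
+(\lambda_1(g)^2-\lambda_1(g))\,x'\otimes x',
\end{align*}
and similar formulas for $q_g$. So the coefficient of
$x\otimes x'\otimes y\otimes y'\otimes n$ in $\gamma(g_0,\dots,g_3)(\tilde z)$
is
$$
\bigl(\lambda_1(g_1)-\lambda_1(g_0)\bigr)
\bigl(\lambda_2(g_2)-\lambda_2(g_1)\bigr)
\bigl(\lambda_3(g_3)-\lambda_3(g_2)\bigr).
$$
Of the six $3$-simplices of the cube, only the one that raises
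$\epsilon_1,\epsilon_2,\epsilon_3$ in this order contributes, and it contributes
$\lambda$. Hence $\Phi(\sigma)$ has the entry $\pm\lambda$ at $\tilde z$, and
$0$ elsewhere.

The class of $z$ is infinite, and $\tilde z$ and $\lambda$ were arbitrary. So
$\Phi$ maps $\Ker\theta_3$ onto $\bigoplus_\NN R$. Finally, $\Ker\theta_3^\Y$
maps onto $\Ker\theta_3$ by Corollary \ref{2conn}.
\end{proof}

\section{The classification and examples}\label{EX}

Theorems \ref{coinc} and \ref{diverge} combine to the following statement.

\begin{theorem}\label{main}
For a balanced polytope $P$ and a nonzero commutative ring $R$, the following
are equivalent:
\begin{itemize}
\item[(a)] no column vector of $P$ has positive height over two base facets;
\item[(b)] $\theta_i$ and $\theta_i^\Y$ are isomorphisms for all $i\ge2$;
\item[(c)] $\theta_3$ is injective;
\item[(d)] $\theta_3^\Y$ is injective.
\end{itemize}
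In particular, the coincidence of the theories does not depend on $R$.
\end{theorem}

\begin{example}
Let $P$ be the pyramid with apex $(0,0,1)$ over the unit square
$[0,1]^2\times\{0\}$. Denote the square by $z$, and the two pairs of opposite
triangles by $x_1,x_2$ and $y_1,y_2$. The roots of $P$ are $(x_i,x_j)$ and
$(y_i,y_j)$ for $i\ne j$, and the four roots $(z,x_iy_j)$. Thus $c(P)=3$, and
$P$ is balanced but not unbranched. We have $K_i^\Qu(R,P)\approx K_i(R)^3$ for
every $R$. Over a finite field this group is finite for $i=3$ \cite{Qu}, whereas
$K_3^\V(R,P)$ is infinite. So the two groups are not even abstractly isomorphic.
\end{example}

\begin{example}\label{notdiv}
Let $P\subset\RR^3$ be given by $0\le t_2,t_3\le1$ and $0\le t_1\le1+t_2+t_3$.
Its column vectors are $\pm e_1$, $e_2$, $e_1+e_2$, $e_3$ and $e_1+e_3$. Each of
them has height $1$ over exactly one base facet and positive height over no
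other, so $P$ is unbranched. The products $e_2e_1$ and $e_3e_1$ exist, but
$\pm(e_2-e_3)$ are not column vectors. This violates condition $(\mathrm{CD}_1)$
of \cite[Definition 8.1]{BrG2}, so $P$ is not $\Col$-divisible. All three
theories nevertheless give $K_i(R)^3$.
\end{example}

\begin{example}
For the six types of balanced polygons in \cite[Theorem 3.2]{BrG2} one has
$c(P)=1,2,2,1,2,2$. Hence all formulas of \cite[Theorem 9.2]{BrG2} hold without
the hypothesis of many units. Theorem \ref{quillen} also covers the polygons
that are not balanced.
\end{example}

When $P$ is balanced but not unbranched, Corollary \ref{split} gives
$K_i^\V(R,P)\approx K_i(R)^{c(P)}\oplus\Ker\theta_i$. We have shown that
$\Ker\theta_3$ is large, but we have not determined the groups $\Ker\theta_i$.

\end{document}
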